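\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the Number of Bent Partitions and Vectorial Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A central question about bent partitions is how far they go beyond spreads. In this paper, we answer its quantitative form for all depths $p^{m}\geq p^{n/4}$. Let $\mathcal{W}(n,m)$ be the set of weakly regular bent partitions of $\F_p^n$ of depth $p^m$, where for $p=2$ we take those satisfying Condition A. We prove that $\log_p|\mathcal{W}(n,m)|\leq (p^{n/2}+p^{n-2m})p^{O(\sqrt n)}$ for all $m$. For $n\leq 4m$, this matches the number of partitions obtained from a single spread, up to the factor $p^{O(\sqrt n)}$ in the logarithm. For $n\leq(4-\delta)m$, we determine the logarithm up to a factor $O_{p,\delta}(n^2)$. The main tool is a theorem which reconstructs a function from its values on a small set. It also shows that there are at most $2^{2^{n-m/2+O(\sqrt n)}}$ vectorial bent functions from $\F_2^n$ to $\F_2^m$, with no further hypothesis. In particular, there are at most $2^{2^{3n/4+O(\sqrt n)}}$ of maximal output dimension. Furthermore, we bound the number of partial difference sets with given parameters.
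\end{abstract}

\section{Introduction}
Bent functions \cite{Rothaus} are far from being classified, and even their number is poorly understood. Dillon \cite{Dillon} showed that a single spread produces a doubly exponential number of them. Anbar and Meidl \cite{AM} isolated the property of spreads responsible for this and called it a bent partition. Bent partitions are closely related to vectorial dual-bent functions, partial difference sets and association schemes \cite{WFW,WFWY}.

Let $V_n$ be an $n$-dimensional vector space over $\F_p$ with $n$ even. The depth of a bent partition of $V_n$ is $p^m$ with $m\leq n/2$. This was proved in \cite{WWF} for weakly regular bent partitions (class $\mathcal{WRBP}$), and in \cite{Wu} in general. Wang, Wei, Fu, Li and Li \cite{WWFLL} characterized class $\mathcal{WRBP}$. They proved that its members of maximal depth $p^{n/2}$, $n\geq 4$, come from spreads, with one exception in $\F_2^4$. On the other side, the generalized Desarguesian spreads (see \cite{AM,KP}) have $m\mid \frac n2$, so they give something new only when $m\leq n/4$.

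The range $n/4\leq m<n/2$ is harder to describe geometrically. Put $N=p^{n/2}$ and $r=p^{n/2-m}$. In a partition obtained from a spread, a typical set is a partial difference set made of $r$ subspaces. The completion theorems of Bruck \cite{Bruck} and Metsch \cite{Metsch} recover such subspaces from the parameters only when $N$ is at least of order $r^3$. No such theorem can hold up to $N=r^2$: the alternating $5\times5$ matrices of rank $2$ over $\F_q$ form a partial difference set with $N=q^5$ and $r=q^2+1$ which contains no subspace of size $N$, even after $0$ is added \cite{BvM}. We therefore study the quantitative form of the problem.

\textbf{Question 1}: Can there be substantially more bent partitions of large depth than those obtained from spreads?

Every bent partition of depth $p^m$ is the preimage set partition of a vectorial bent function, which leads to a second question.

\textbf{Question 2}: How many vectorial bent functions from $\F_2^n$ to $\F_2^m$ are there?

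For $m=1$, the logarithm of this number is at least $(\frac34-o(1))n2^{n/2}$ \cite{PTT} and at most $(\frac{11}{32}+o(1))2^n$ \cite{Potapov}. The upper bounds known to us for bent partitions and for vectorial bent functions are those inherited from single bent functions, and their logarithms have the form $p^{n-o(n)}$. We lower this exponent by a constant multiple of $m$. Let $\mathcal{W}(n,m)$ be the set of bent partitions of $V_n$ of depth $p^m$ in class $\mathcal{WRBP}$, with Condition A imposed if $p=2$ (see Section II). Our main results are as follows.
\begin{itemize}
\item We prove that $\log_p|\mathcal{W}(n,m)|\leq(p^{n/2}+p^{n-2m})p^{O(\sqrt n)}$. Hence
\[
|\mathcal{W}(n,m)|=p^{p^{n/2+O(\sqrt n)}}\quad\text{whenever } n\leq 4m,
\]
as for the partitions obtained from one spread. On this scale, the answer to Question 1 is negative.
\item For $n\leq(4-\delta)m$, we show that $\log_p|\mathcal{W}(n,m)|$ lies between constant multiples of $np^{n/2}$ and $n^3p^{n/2}$.
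\item For Question 2, we prove the upper bound $2^{2^{n-m/2+O(\sqrt n)}}$.
\item We bound the number of partial difference sets in $V_n$ with given parameters. For Latin square type with $r\leq\sqrt N$, its logarithm is $r\,p^{O(\sqrt n)}$, which is sharp up to the last factor.
\end{itemize}

The method is to recover $F(z)$ from an average of values of $F$ over an affine subspace, and to order the points so that these values are already known. Three ingredients are borrowed. Recovering a value from random additive relations goes back to Blum, Luby and Rubinfeld \cite{BLR}. Taking a median of means is standard \cite{AMS}. Tail bounds obtained by counting linearly independent tuples are used for linear hashing \cite{Bshouty}; Proposition \ref{tail} is a weighted version of that argument.

The paper is arranged as follows. Section II collects notation and known results. Section III proves the reconstruction theorem. In Section IV, we apply it to bent partitions, vectorial bent functions and partial difference sets. Section V gives the sharper bound for large depth, and Section VI concludes the paper.

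\section{Preliminaries}
The following notation is used throughout.
\begin{itemize}
\item $p$ is a prime and $\zeta_p=e^{2\pi\sqrt{-1}/p}$.
\item $V_n$ is an $n$-dimensional vector space over $\F_p$ with a non-degenerate inner product $\langle\, ,\rangle$, and $M=p^n$.
\item For even $n$ and $1\leq m\leq n/2$, we put $N=p^{n/2}$, $K=p^m$ and $r=N/K$.
\item $\delta_A$ is the indicator function of a set $A$, and $\delta_a=\delta_{\{a\}}$.
\item $\chi_a(A)=\sum_{x\in A}\zeta_p^{\langle a,x\rangle}$ for $A\subseteq V_n$ and $a\in V_n$.
\item A random linear map is chosen uniformly among all linear maps between the given spaces. It sends linearly independent vectors to independent uniform vectors.
\end{itemize}

\subsection{Bent partitions}
A function $f:V_n\to\F_p$ is \emph{bent} if $W_f(a)=\sum_x\zeta_p^{f(x)-\langle a,x\rangle}$ has absolute value $p^{n/2}$ for all $a$. It is \emph{weakly regular} if moreover $W_f(a)=\epsilon_fp^{n/2}\zeta_p^{f^*(a)}$ for a constant $\epsilon_f$ and a function $f^*:V_n\to\F_p$, called its dual. A function $F:V_n\to V_m$ is \emph{vectorial bent} if $F_c=\langle c,F\rangle$ is bent for every $c\neq0$. Equivalently, $x\mapsto F(x+a)-F(x)$ is balanced for every $a\neq 0$ \cite{Nyberg}.

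We identify a partition $\{A_i,i\in V_m\}$ of $V_n$ with the function $F:V_n\to V_m$ which equals $i$ on $A_i$. Thus partitions are counted with their labels.

\begin{definition}
Let $n$ be even. The partition $F$ is a \emph{bent partition} of depth $p^m$ if $B\circ F$ is bent for every balanced $B:V_m\to\F_p$. The functions $B\circ F$ are said to be \emph{generated} by $F$. If they are all weakly regular, then $F$ is in class $\mathcal{WRBP}$.
\end{definition}

For odd $p$, let $\mathcal{W}(n,m)$ be the set of all $F:V_n\to V_m$ in class $\mathcal{WRBP}$. For $p=2$, we assume $m\geq2$ and also require \emph{Condition A} \cite{WFW,WFWY}: there is $G:V_n\to V_m$ with $(F_c)^*=G_c$ for all $c\neq0$. We use the following result.

\begin{proposition}[{\cite[Theorem 1, its proof, and Remark 1]{WWFLL}}]\label{known}
Let $F\in\mathcal{W}(n,m)$. There are $\epsilon\in\{\pm1\}$, $G:V_n\to V_m$ and $h:V_n\to\F_p$ such that
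\begin{equation}\label{char}
\chi_{-a}(A_i)=\frac MK\delta_0(a)+\epsilon N\zeta_p^{h(a)}\Big(\delta_{G(a)}(i)-\frac1K\Big),\quad a\in V_n,\ i\in V_m.
\end{equation}
If $p$ is odd, then $G(wa)=G(a)$ and $h(wa)=wh(a)$ for all $w\in\F_p^*$. If $p=2$, then Condition A means that we can take $h=0$.
\end{proposition}

Let $\{U_0,\dots,U_N\}$ be a spread of $V_n$, that is, a family of $\frac n2$-dimensional subspaces meeting pairwise in $\{0\}$. Assign the label $0$ to $U_0$, and assign each label in $V_m$ to exactly $r$ of the sets $U_j\setminus\{0\}$, $j\geq1$. The resulting function satisfies Eq.~\eqref{char} with $\epsilon=1$ and $h=0$, and belongs to $\mathcal{W}(n,m)$. There are $N!/(r!)^K\geq(K/e)^N$ assignments, so
\begin{equation}\label{lower}
\log_p|\mathcal{W}(n,m)|\geq(m-\log_pe)\,p^{n/2}.
\end{equation}

\subsection{Partial difference sets}
A set $A\subseteq V_n\setminus\{0\}$ with $A=-A$ and $|A|=k$ is a regular $(p^n,k,\lambda,\mu)$ \emph{partial difference set} if each $z\neq0$ has exactly $\lambda$ ordered representations as a sum of two elements of $A$ when $z\in A$, and exactly $\mu$ when $z\notin A$. It is of \emph{Latin square type} if the parameters are $(N^2,t(N-1),N+t^2-3t,t^2-t)$ for some $t$. The union of $t$ members of a spread, with $0$ removed, is an example \cite{Ma}.

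\subsection{Fourier coefficients}
Let $s\in\{1,2\}$ and $\Phi:V_n^s\to\mathbb{R}$. For $\xi=(\xi_1,\dots,\xi_s)\in V_n^s$, put
\[
\widehat\Phi(\xi)=M^{-s}\sum_{x\in V_n^s}\Phi(x)\zeta_p^{-\sum_j\langle\xi_j,x_j\rangle}.
\]
Thus $\widehat\Phi(0)$ is the mean of $\Phi$, and $\sum_\xi|\widehat\Phi(\xi)|^2$ is the mean of $\Phi^2$. Let $[\xi]\subseteq V_n$ be the span of $\xi_1,\dots,\xi_s$, and let $\rk\xi=\dim[\xi]$. For $D\geq1$, define
\[
\sigma_D(\Phi)=\sum_{\xi\neq0}|\widehat\Phi(\xi)|^2D^{-\rk\xi}.
\]

\section{Reconstruction from a small set}
In this section, $n$ is any positive integer. We show that a function is determined by few of its values if each value can be read off from the mean of a suitable local statistic.

The error made by averaging $\Phi$ over cosets of a subspace comes from the frequencies in the annihilator of that subspace. For a random subspace, this error is not small with high enough probability. The following proposition shows that it becomes so after the frequencies meeting a subspace of small dimension are discarded.

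\begin{proposition}\label{tail}
Let $L:\F_p^l\to V_n$ be a random linear map and $U=L(\F_p^l)^\perp$. Let $y,\theta>0$ with $\sigma_{p^l}(\Phi)\leq\theta$, and let $q$ be a positive integer. With probability at least $1-y^{-q}$, there is a subspace $\Xi\subseteq V_n$ of dimension at most $2q$ such that
\begin{equation}\label{good}
\sum_{\substack{\xi\in U^s\setminus\{0\}\\ [\xi]\cap\Xi=\{0\}}}|\widehat\Phi(\xi)|^2\leq y\theta .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be the sum of $\prod_{j=1}^q|\widehat\Phi(\xi^{(j)})|^2$ over all $q$-tuples of nonzero elements of $U^s$ for which the sum $[\xi^{(1)}]+\dots+[\xi^{(q)}]$ is direct. A fixed subspace of dimension $u$ lies in $U$ with probability $p^{-lu}$. Hence $\mathbb{E}Z\leq\sigma_{p^l}(\Phi)^q\leq\theta^q$.

Suppose that no $\Xi$ satisfies \eqref{good}. For any choice of $\xi^{(1)},\dots,\xi^{(j-1)}$, the span of these elements has dimension at most $2q$. So the admissible $\xi^{(j)}$ have total weight more than $y\theta$. Thus $Z>(y\theta)^q$, and Markov's inequality gives the result.
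\end{proof}

\begin{definition}
Let $s\in\{1,2\}$, $\omega\in\F_p^*$, and let $\mathcal{I}$ be a set of at most $p^n$ labels. A \emph{test} is a family of functions $\Psi_{z,i}:V_n^s\times\mathcal{I}^{s+1}\to\mathbb{R}$, where $z\in V_n$ and $i\in\mathcal{I}$. For $F:V_n\to\mathcal{I}$, it defines the functions
\[
\Phi_{z,i}(x_1,\dots,x_s)=\Psi_{z,i}\big(x_1,\dots,x_s,F(x_1),\dots,F(x_s),F(\omega z-x_1-\dots-x_s)\big).
\]
\end{definition}

\begin{theorem}\label{main}
Fix a test, a label $o\in\mathcal{I}$, and real numbers $\gamma>0$, $D\geq1$, $\kappa\geq0$ and $0\leq\alpha\leq1$. Let $\mathcal{F}$ be a family of functions $F:V_n\to\mathcal{I}$, each of which differs from $o$ at no more than $\alpha M$ points. Suppose that for each $F\in\mathcal{F}$, there is $E\subseteq V_n$ with $|E|\leq\kappa$ such that the following statements hold for all $z\notin E$.

(i) $\widehat{\Phi}_{z,F(z)}(0)\geq\widehat{\Phi}_{z,i}(0)+\gamma$ for all $i\neq F(z)$.

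(ii) $\sigma_D(\Phi_{z,i})\leq\gamma^2$ for all $i\in\mathcal{I}$.

\noindent Then
\[
\log_p|\mathcal{F}|\leq(\alpha D+\kappa+1)\,p^{62\sqrt n}.
\]
\end{theorem}

\begin{proof}
If $n\leq31^2$, then $\log_p|\mathcal{F}|\leq np^n\leq p^{2n}\leq p^{62\sqrt n}$. So assume that $b=\lceil\sqrt n\rceil\geq32$. Put
\[
\beta=4b+2,\qquad g=28b+1,\qquad J=b+g,
\]
and let $d$ be the least positive integer with $p^{\beta d}\geq Dp^{11b}$. Let $\Omega=B_1\oplus\dots\oplus B_J$, where each \emph{block} $B_\rho$ is an $\F_p$-space of dimension $\beta$. Write $B_\rho=C_\rho\oplus\F_pu_{\rho,1}\oplus\F_pu_{\rho,2}$ with $\dim C_\rho=4b$. The space $\Omega$ is much larger than $V_n$, and this supplies the independence that we need.

For $v\in\Omega$, let $\operatorname{supp}v$ be the set of blocks in which $v$ is nonzero, and let $\|v\|=|\operatorname{supp}v|$. For a set $S$ of blocks, let $v_S$ be the projection of $v$ on these blocks. Define
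\[
X=\{v:\|v\|\leq d+3\},\qquad X'=\{v:\|v\|\leq b\}.
\]
Since $p^{\beta d}\leq Dp^{11b+\beta}$, we have
\begin{equation}\label{sizes}
|X|\leq2^Jp^{\beta(d+3)}\leq Dp^{56b+9},\qquad |X'||\mathcal{I}|\leq2^Jp^{\beta b+n}\leq p^{6b^2}.
\end{equation}
Fix $F\in\mathcal{F}$ and its set $E$, and let $L:\Omega\to V_n$ be a random linear map. We will recover $F(Lv)$ for $v\in X'\setminus X$ by induction on $\|v\|$.

\emph{Step 1: the estimates.} Let $v\in X'\setminus X$ and $i\in\mathcal{I}$. By a rule depending only on $v$, split $\operatorname{supp}v$ into disjoint sets $S_0,S_1,S_2$ with $|S_0|=d$ and $|S_1|,|S_2|\geq2$, and choose $g$ blocks outside $\operatorname{supp}v$. Let $W$ be the sum of the blocks in $S_0$. For each chosen block $\rho$, let $Y_\rho$ be the average of $\Phi_{Lv,i}(Lv_1,\dots,Lv_s)$ over
\[
v_1\in\omega v_{S_1}+u_{\rho,1}+(W\oplus C_\rho),\qquad v_2\in u_{\rho,2}+(W\oplus C_\rho),
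\]
where $v_2$ is omitted if $s=1$. Let $Y(v,i)$ be the median of the $g$ numbers $Y_\rho$.

The vectors $v_1$ and $v_2$ are supported on $S_0\cup S_1\cup\{\rho\}$, and $\omega v-v_1-\dots-v_s$ is supported on $S_0\cup S_2\cup\{\rho\}$. Both sets have size less than $\|v\|$. Therefore $Y(v,i)$ is determined by $L$ and the values $F(Lv')$ with $\|v'\|<\|v\|$.

\emph{Step 2: their accuracy.} Condition on $Lv=z$ with $z\notin E$, and write $\Phi=\Phi_{z,i}$. We claim that
\begin{equation}\label{accuracy}
\Pr\big(|Y(v,i)-\widehat\Phi(0)|\geq\gamma/2\big)\leq2p^{-7b^2}.
\end{equation}
Since $v$ is nonzero outside $S_0$, the restriction $L|_W$ is still a random linear map. By (ii) and the choice of $d$, we have $\sigma_{p^{\beta d}}(\Phi)\leq\gamma^2p^{-11b}$. Apply Proposition \ref{tail} to $U=L(W)^\perp$, with $q=b$, $y=p^{7b}$ and $\theta=\gamma^2p^{-11b}$. Except with probability $p^{-7b^2}$, there is $\Xi$ of dimension at most $2b$ for which the left side of \eqref{good} is at most $\gamma^2p^{-4b}$.

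Now condition on the restriction of $L$ to all blocks in $\operatorname{supp}v$, and suppose that such a $\Xi$ exists. The $g$ variables $Y_\rho$ are then independent. Fix $\rho$ and put $U_\rho=U\cap L(C_\rho)^\perp$. Except with probability $|\Xi|p^{-4b}\leq p^{-2b}$, we have $\Xi\cap L(C_\rho)^\perp=\{0\}$. In that case, every $\xi\in U_\rho^s$ satisfies $[\xi]\cap\Xi=\{0\}$.

The points $t_1=L(\omega v_{S_1}+u_{\rho,1})$ and $t_2=Lu_{\rho,2}$ are independent, uniform, and independent of $L|_{C_\rho}$. Fourier inversion gives
\[
Y_\rho=\sum_{\xi\in U_\rho^s}\widehat\Phi(\xi)\zeta_p^{\sum_j\langle\xi_j,t_j\rangle}.
\]
So, given $L|_{C_\rho}$ as above, $Y_\rho$ has mean $\widehat\Phi(0)$ and variance at most $\gamma^2p^{-4b}$. By Chebyshev's inequality,
\[
\Pr\big(|Y_\rho-\widehat\Phi(0)|\geq\gamma/2\big)\leq p^{-2b}+4p^{-4b}\leq p^{-b}.
\]
The median can deviate by $\gamma/2$ only if at least $g/2$ of the $Y_\rho$ do. This has probability at most $2^gp^{-bg/2}\leq p^{-bg/4}\leq p^{-7b^2}$, which proves \eqref{accuracy}.

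\emph{Step 3: the choice of $L$.} Each of the following statements fails with probability at most $1/4$.
\begin{itemize}
\item For all $v\in X'\setminus X$ with $Lv\notin E$ and all $i\in\mathcal{I}$, we have $|Y(v,i)-\widehat\Phi_{Lv,i}(0)|<\gamma/2$. This follows from \eqref{sizes} and \eqref{accuracy}.
\item $L(X')=V_n$. Indeed, $X'$ contains $B_1\oplus\dots\oplus B_b$, whose dimension is at least $n+2$. The image of this space lies in a hyperplane with probability at most $p^np^{-n-2}$.
\item At most $4\alpha|X|$ nonzero $v\in X$ satisfy $F(Lv)\neq o$. This is Markov's inequality.
\end{itemize}
Fix an $L$ for which all three hold, and put
\[
P=E\cup\{0\}\cup\{Lv:v\in X,\ F(Lv)\neq o\}.
\]
Then $L$, $P$ and $F|_P$ determine $F$. To see this, go through $v\in X'$ in order of increasing $\|v\|$. If $Lv\in P$, then $F(Lv)$ is recorded. If $Lv\notin P$ and $v\in X$, then $F(Lv)=o$. Otherwise, by (i), $F(Lv)$ is the unique $i$ maximizing $Y(v,i)$, and these numbers are known by Step 1.

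There are $p^{n\beta J}$ choices of $L$. Since $|P|\leq\kappa+1+4\alpha|X|$, we obtain
\[
\log_p|\mathcal{F}|\leq n\beta J+(2n+1)\big(\kappa+1+4\alpha Dp^{56b+9}\big).
\]
For $b\geq32$, both $n\beta J$ and $8n+4$ are at most $p^{\sqrt n}$, and $56b+9\leq59\sqrt n$. The result follows.
\end{proof}

\section{Counting bent partitions and related objects}
In this section, we give three applications of Theorem \ref{main}. For bent partitions, the test counts monochromatic midpoint configurations. Put $\omega=2$ if $p$ is odd and $\omega=1$ if $p=2$. For $A\subseteq V_n$, define
\[
R_A(z)=|\{x\in A:\omega z-x\in A\}|.
\]

\begin{proposition}\label{midpoint}
Let $F\in\mathcal{W}(n,m)$, and keep the notation of Proposition \ref{known}. There is a real function $H$ on $V_n$ with $\sum_zH(z)^2=M^2$ such that for all $z\in V_n$ and $i\in V_m$,
\begin{equation}\label{mid}
R_{A_i}(z)=r^2+\epsilon(N-2r)\Big(\delta_{A_i}(z)-\frac1K\Big)+2\epsilon r\Big(\delta_{G(0)}(i)-\frac1K\Big)+\frac{K-1}{K^2}H(z).
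\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi_i=\delta_{A_i}-1/K$ and $c_i(a)=\sum_x\varphi_i(x)\zeta_p^{-\langle a,x\rangle}$. By Eq.~\eqref{char},
\[
c_i(a)=\epsilon N\zeta_p^{h(a)}\Big(\delta_{G(a)}(i)-\frac1K\Big).
\]
For every $p$, we have $G(\omega a)=G(a)$, $h(\omega a)=2h(a)$ and $h(0)=0$. For $t\in\{0,1\}$,
\[
\Big(t-\frac1K\Big)^2=\Big(1-\frac2K\Big)\Big(t-\frac1K\Big)+\frac{K-1}{K^2}.
\]
Therefore
\[
c_i(a)^2=\epsilon(N-2r)c_i(\omega a)+M\frac{K-1}{K^2}\zeta_p^{h(\omega a)}.
\]
Multiply by $M^{-1}\zeta_p^{\langle\omega a,z\rangle}$ and sum over $a$. With $H(z)=\sum_a\zeta_p^{h(a)+\langle a,z\rangle}$, this gives
\[
\sum_x\varphi_i(x)\varphi_i(\omega z-x)=\epsilon(N-2r)\varphi_i(z)+\frac{K-1}{K^2}H(z).
\]
In particular, $H$ is real, and $\sum_zH(z)^2=M^2$ by Parseval's identity. The left side equals $R_{A_i}(z)-\frac2Kc_i(0)-r^2$, which proves Eq.~\eqref{mid}.
\end{proof}

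The following theorem, together with \eqref{lower}, answers Question 1.

\begin{theorem}\label{partitions}
Let $n$ be even and $1\leq m\leq\frac n2$, with $m\geq2$ if $p=2$. Then
\[
\log_p|\mathcal{W}(n,m)|\leq\big(p^{n/2}+p^{n-2m}\big)p^{66\sqrt n}.
\]
In particular, if $n\leq4m$, then $|\mathcal{W}(n,m)|=p^{p^{n/2+O(\sqrt n)}}$, where the implied constant is absolute.
\end{theorem}

\begin{proof}
If $K<8$, then $\log_p|\mathcal{W}(n,m)|\leq mp^n\leq98r^2$, and there is nothing to prove. Let $K\geq8$. Fix $\epsilon$, and let $\mathcal{F}$ consist of the members of $\mathcal{W}(n,m)$ with this sign. Take $s=1$, $\mathcal{I}=V_m$ and
\[
\Phi_{z,i}(x)=\epsilon\,\delta_i(F(x))\,\delta_i(F(\omega z-x)).
\]
Then $\widehat\Phi_{z,i}(0)=\epsilon R_{A_i}(z)/M$. The last term of Eq.~\eqref{mid} does not depend on $i$. So for $i\neq F(z)$,
\[
\epsilon R_{A_{F(z)}}(z)-\epsilon R_{A_i}(z)\geq N-4r\geq N/2.
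\]
Thus statement (i) of Theorem \ref{main} holds with $\gamma=1/(2N)$.

Let $E=\{z:|H(z)|>K(N+r^2)\}$. Then
\[
|E|\leq\frac{M^2}{K^2(N+r^2)^2}=\frac{N^2r^2}{(N+r^2)^2}\leq\frac N4.
\]
For $z\notin E$, Eq.~\eqref{mid} gives $R_{A_i}(z)\leq2(N+r^2)$. With $D=8(N+r^2)$, we get
\[
\sigma_D(\Phi_{z,i})\leq\frac{R_{A_i}(z)}{MD}\leq\frac1{4M}=\gamma^2,
\]
which is statement (ii). Apply Theorem \ref{main} with $\alpha=1$ and $\kappa=N/4$ to both signs. This gives $\log_p|\mathcal{W}(n,m)|\leq10(N+r^2)p^{62\sqrt n}$, and the first assertion follows. If $n\leq4m$, then $r^2\leq N$, and \eqref{lower} gives the second assertion.
\end{proof}

Bent partitions were introduced as a source of bent functions. By Theorem \ref{partitions}, all those of large depth together produce no more than a single spread does, on the doubly exponential scale.

\begin{corollary}
Let $n\geq8$ be even. The number of bent functions generated by the members of $\bigcup_{m\geq n/4}\mathcal{W}(n,m)$ is $p^{p^{n/2+O(\sqrt n)}}$.
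\end{corollary}

\begin{proof}
Let $m_0=\lceil n/4\rceil$, and fix a nonzero linear form $\ell$ on $V_{m_0}$. Let $f=B\circ F$ with $F\in\mathcal{W}(n,m)$, $m\geq m_0$, and $B$ balanced. We can write $B=\ell\circ\pi$ with $\pi:V_m\to V_{m_0}$ balanced. Summing Eq.~\eqref{char} over the fibres of $\pi$ shows that $\pi\circ F\in\mathcal{W}(n,m_0)$. So the number of such $f$ is at most $|\mathcal{W}(n,m_0)|$. On the other hand, one spread generates $N!/((N/p)!)^p\geq p^N/(N+1)^p$ of them.
\end{proof}

Next, we turn to Question 2. Here the test uses three values of the function.

\begin{theorem}\label{vectorial}
Let $n$ be even and $1\leq m\leq\frac n2$. The number of vectorial bent functions from $\F_2^n$ to $\F_2^m$ is at most
\[
2^{2^{\,n-m/2+67\sqrt n}}.
\]
\end{theorem}

\begin{proof}
Let $F$ be vectorial bent. Take $s=2$, $\omega=1$ and $\mathcal{I}=\F_2^m$. Define
\[
\Phi_{z,i}(x,y)=\frac1K-\delta_i\big(F(x)+F(y)+F(x+y+z)\big)
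\]
if $z\notin\{x,y,x+y+z\}$, and $\Phi_{z,i}(x,y)=0$ otherwise. Fix $z$ and $i$, and write $\Phi=\Phi_{z,i}$.

For $x\neq z$, the function $y\mapsto F(y)+F(y+x+z)$ is balanced. So the displayed expression has sum $0$ over all $y$. The two excluded values $y=z$ and $y=x$ each contribute $1/K-\delta_i(F(z))$ to that sum. Hence
\begin{equation}\label{rows}
\sum_y\Phi(x,y)=\begin{cases}2\big(\delta_i(F(z))-1/K\big),&\text{if }x\neq z,\\ 0,&\text{if }x=z.\end{cases}
\end{equation}
Therefore $\widehat\Phi(0)=2(M-1)M^{-2}(\delta_i(F(z))-1/K)$. Statement (i) of Theorem \ref{main} follows with $\gamma=1/M$ and $E=\emptyset$.

The frequencies of rank one are $(a,0)$, $(0,a)$ and $(a,a)$ with $a\neq0$. By Eq.~\eqref{rows} and Parseval's identity, $\sum_a|\widehat\Phi(a,0)|^2\leq4/M^2$. The function $\Phi$ is invariant under permutations of the three points $x$, $y$ and $x+y+z$. So
\[
|\widehat\Phi(a,0)|=|\widehat\Phi(0,a)|=|\widehat\Phi(a,a)|,
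\]
and the frequencies of rank one have total weight at most $12/M^2$.

Balancedness also shows that the mean of $\Phi^2$ is at most $1/K+1/K^2\leq2/K$. For $D=24M/\sqrt K$, we get
\[
\sigma_D(\Phi)\leq\frac{12}{M^2D}+\frac2{KD^2}\leq\frac1{M^2}=\gamma^2.
\]
By Theorem \ref{main}, the binary logarithm of the number of functions $F$ is at most $25\cdot2^{n-m/2+62\sqrt n}$.
\end{proof}

\begin{remark}
For $m=n/2$, the logarithm of the number of vectorial bent functions lies between $\frac n2 2^{n/2}$ and $2^{3n/4+O(\sqrt n)}$, where the lower bound comes from the Maiorana--McFarland construction. Theorem \ref{vectorial} also applies to binary bent partitions without Condition A. It gives nothing new for $m=O(\sqrt n)$, and in particular for single Boolean bent functions.
\end{remark}

Finally, we count partial difference sets.

\begin{theorem}\label{pds}
Let $\lambda\neq\mu$. The number $T$ of regular $(p^n,k,\lambda,\mu)$ partial difference sets in $V_n$ satisfies
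\[
\log_pT\leq\Big(\frac{4k\max\{\lambda,\mu\}}{(\lambda-\mu)^2}+2\Big)p^{62\sqrt n}.
\]
In particular, for Latin square type with $N\geq16$ and $1\leq t\leq\sqrt N$, we have $\frac14tn\leq\log_pT\leq34t\,p^{62\sqrt n}$.
\end{theorem}

\begin{proof}
Let $F=\delta_A$, $\mathcal{I}=\{0,1\}$, $o=0$, $\alpha=k/M$ and $E=\{0\}$. Let $\varepsilon$ be the sign of $\lambda-\mu$. Take $s=1$ and, for every $p$, the scalar $1$ in place of $\omega$. Define
\[
\Phi_{z,1}(x)=\varepsilon F(x)F(z-x),\qquad\Phi_{z,0}(x)=\varepsilon\frac{\lambda+\mu}{2M}.
\]
Statement (i) of Theorem \ref{main} holds with $\gamma=|\lambda-\mu|/(2M)$. The mean of $\Phi_{z,1}^2$ is at most $\max\{\lambda,\mu\}/M$ for $z\neq0$. So statement (ii) holds with $D=4M\max\{\lambda,\mu\}/(\lambda-\mu)^2$, which gives the first assertion.

In the Latin square case, $k\leq tN$, $\lambda-\mu\geq N/2$ and $\max\{\lambda,\mu\}\leq2N$. This gives the upper bound. The subsets of one spread give $T\geq\binom{N+1}{t}\geq N^{t/2}$.
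\end{proof}

\section{A sharper bound for large depth}
When $r^2$ is much smaller than $N$, Eq.~\eqref{mid} shows that the points of $A_i$ have far more representations than the other points. In this section, we use this to replace the factor $p^{O(\sqrt n)}$ in Theorem \ref{partitions} by a power of $n$.

\begin{proposition}\label{sparse}
Let $n\geq3$ and $0\in E\subseteq V_n$. Let $q\geq2$ be an integer, and let $\Lambda,a,\eta$ be positive real numbers with
\[
2p\leq\Lambda\leq a\leq M,\qquad(16p\eta)^q\leq a/M.
\]
Consider the sets $A\subseteq V_n$ with $|A|\leq a$ such that $R_A(z)\geq\Lambda$ for $z\in A\setminus E$, and $R_A(z)\leq\eta\Lambda$ for $z\notin A\cup E$. At most $p^{61n^3p^qa/\Lambda}$ of them have any prescribed intersection with $E$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\F_p^n$. The \emph{level} of $v\in\F_p^n$ is the second largest index of a nonzero coordinate of $v$, or $0$ if $v$ has at most one nonzero coordinate. Put $\tau_\ell=p^{\ell-1}\Lambda/(4M)$. The number of vectors of level at most $\ell$ is at most
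\begin{equation}\label{levels}
np^{\ell+1}=4np^2\tau_\ell M/\Lambda.
\end{equation}
Call a level $\ell$ \emph{high} if $\tau_\ell\geq2p^{q-2}$.

Fix $A$, and let $L:\F_p^n\to V_n$ be a uniformly random isomorphism. Let $v$ have high level $\ell$, and let $v_j$ be its last nonzero coordinate. Put
\[
T_v=\omega v_je_j+\operatorname{span}(e_1,\dots,e_{\ell-1}),\qquad Y_v=|\{t\in T_v:Lt\in A,\ L(\omega v-t)\in A\}|.
\]
For $t\in T_v$, both $t$ and $\omega v-t$ have level less than $\ell$. We \emph{predict} that $Lv\in A$ exactly when $v$ has high level $\ell$ and $Y_v\geq\tau_\ell$. A point outside $E$ at which the prediction is wrong is called an \emph{error}. By induction on the level, $A$ is determined by $L$, $A\cap E$ and the set of errors.

Fix $v$ of high level $\ell$, write $\tau=\tau_\ell$, and condition on $Lv=z\notin E$. Then $Y_v$ counts the $t\in T_v$ for which $Lt$ lies in
\[
Q=\{x\in A\setminus\F_pz:\omega z-x\in A\}.
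\]
Affinely independent elements of $T_v$ are linearly independent modulo $v$. Their images are therefore uniform among the tuples that are linearly independent modulo $z$.
\begin{itemize}
\item Case 1: $z\in A$. Then $|Q|\geq\Lambda/2$, so the mean $y$ of $Y_v$ is at least $2\tau$. Also $y\leq|T_v|\leq M/p^2$, and
\[
\operatorname{Var}Y_v\leq y+y^2\Big(\frac{M-p}{M-p^2}-1\Big)\leq3y.
\]
By Chebyshev's inequality, $\Pr(Y_v<\tau)\leq12/y\leq6/\tau$.
\item Case 2: $z\notin A$. Let $u\geq q$ be the largest integer with $2p^{u-2}\leq\tau$. Then $\tau<2p^{u-1}$ and $p^u\leq M/2$. If $Y_v\geq\tau$, then the points counted by $Y_v$ contain at least
\[
Y_v(Y_v-1)(Y_v-p)\cdots(Y_v-p^{u-2})\geq(\tau/2)^u
\]
ordered affinely independent $u$-tuples. The expected number of such tuples is at most $(2|T_v||Q|/M)^u\leq(8\eta\tau)^u$. Hence $\Pr(Y_v\geq\tau)\leq(16\eta)^u$.
\end{itemize}

For $v\neq0$, we have $\Pr(Lv\in A)\leq2a/M$. By \eqref{levels}, the levels that are not high contribute at most $16np^qa/\Lambda$ errors on average. Each high level contributes at most
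\[
\frac{4np^2\tau M}{\Lambda}\Big(\frac{2a}{M}\cdot\frac6\tau+(16\eta)^u\Big)\leq\frac{48np^2a}{\Lambda}+\frac{8npM}{\Lambda}(16p\eta)^u\leq\frac{52np^2a}{\Lambda}.
\]
So some $L$ has at most $60n^2p^qa/\Lambda$ errors. There are at most $p^{n^2}$ choices of $L$, and at most $M^{60n^2p^qa/\Lambda}$ choices of the set of errors. The result follows.
\end{proof}

\begin{theorem}\label{sharp}
Let $n$ be even, $m\leq\frac n2$, and $\Delta=4m-n\geq56$. Then
\[
(m-\log_pe)\,p^{n/2}\leq\log_p|\mathcal{W}(n,m)|\leq245\,p^{1+8m/\Delta}\,n^3p^{n/2}.
\]
In particular, for fixed $p$ and $\delta>0$, and $n\leq(4-\delta)m$, the bounds differ by a factor $O(n^2)$.
\end{theorem}

\begin{proof}
The lower bound is \eqref{lower}. Let $F\in\mathcal{W}(n,m)$, and put
\[
E=\{0\}\cup\{z:|H(z)|>Kr\sqrt N\}.
\]
By Proposition \ref{midpoint}, $|E|\leq N+1$, and for $z\notin E$,
\[
\big|R_{A_i}(z)-r^2-\epsilon(N-2r)\delta_{A_i}(z)\big|\leq3r+r\sqrt N.
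\]
Since $r=\sqrt N\,p^{-\Delta/4}$, we have $r^2+3r+r\sqrt N\leq2Np^{-\Delta/4}$. If $\epsilon=-1$, then $R_{A_{F(z)}}(z)<0$ for $z\notin E$, which is impossible. Thus $\epsilon=1$, and for $z\notin E$,
\[
R_{A_i}(z)\geq N/2\ \text{ if } z\in A_i,\qquad R_{A_i}(z)\leq2Np^{-\Delta/4}\ \text{ if } z\notin A_i.
\]
Also $|A_i|\leq2rN$ by Eq.~\eqref{char}.

Take $\Lambda=N/2$, $a=2rN$, $\eta=4p^{-\Delta/4}$ and $q=\lceil8m/\Delta\rceil$. Then $16p\eta\leq p^{7-\Delta/4}\leq p^{-\Delta/8}$, so $(16p\eta)^q\leq p^{-m}\leq a/M$. There are at most $p^{(2n+1)(N+1)}$ choices of $E$ and $F|_E$. For each of them, Proposition \ref{sparse} leaves at most $p^{244n^3p^qr}$ choices of each of the $K$ sets $A_i$. Hence
\[
\log_p|\mathcal{W}(n,m)|\leq(2n+1)(N+1)+244n^3p^qN\leq245n^3p^qN.
\]
Since $q\leq1+8m/\Delta$, the result holds.
\end{proof}

\section{Conclusion}
In this paper, we proved a reconstruction theorem and used it to count bent objects. For every depth $p^m\geq p^{n/4}$, the number of weakly regular bent partitions of $V_n$, with Condition A if $p=2$, is $p^{p^{n/2+O(\sqrt n)}}$, as for those obtained from one spread. For smaller depth, the exponent $n/2$ in the upper bound is replaced by $n-2m$. For arbitrary binary vectorial bent functions, we lowered the exponent from $n$ to $n-m/2+O(\sqrt n)$.

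These are counting results. They do not decide whether every bent partition with $n<4m$ comes from a spread. They also leave open whether Theorem \ref{partitions} holds without weak regularity, or for $p=2$ without Condition A, and what the true exponent is in Theorem \ref{vectorial}.

\begin{thebibliography}{99}
\bibitem{AMS} N. Alon, Y. Matias and M. Szegedy, ``The space complexity of approximating the frequency moments,'' \emph{J. Comput. System Sci.}, vol. 58, pp. 137--147, 1999.
\bibitem{AM} N. Anbar and W. Meidl, ``Bent partitions,'' \emph{Des. Codes Cryptogr.}, vol. 90, pp. 1081--1101, 2022.
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, ``Self-testing/correcting with applications to numerical problems,'' \emph{J. Comput. System Sci.}, vol. 47, pp. 549--595, 1993.
\bibitem{BvM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly Regular Graphs}. Cambridge University Press, 2022.
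\bibitem{Bruck} R. H. Bruck, ``Finite nets. II. Uniqueness and imbedding,'' \emph{Pacific J. Math.}, vol. 13, pp. 421--457, 1963.
\bibitem{Bshouty} N. H. Bshouty, ``A note on second-order expected maximum-load bounds for binary linear hashing,'' arXiv:2605.18335, 2026.
\bibitem{Dillon} J. F. Dillon, ``Elementary Hadamard difference sets,'' Ph.D. dissertation, University of Maryland, 1974.
\bibitem{KP} A. Kholosha and M. Pal, ``General constructions of normal bent partitions related to vectorial dual-bent functions,'' arXiv:2610.03420, 2026.
\bibitem{Ma} S. L. Ma, ``A survey of partial difference sets,'' \emph{Des. Codes Cryptogr.}, vol. 4, pp. 221--261, 1994.
\bibitem{Metsch} K. Metsch, ``Improvement of Bruck's completion theorem,'' \emph{Des. Codes Cryptogr.}, vol. 1, pp. 99--116, 1991.
\bibitem{Nyberg} K. Nyberg, ``Perfect nonlinear S-boxes,'' in \emph{Advances in Cryptology, EUROCRYPT '91}, LNCS 547, pp. 378--386, 1991.
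\bibitem{Potapov} V. N. Potapov, ``Upper bounds on the numbers of binary plateaued and bent functions,'' arXiv:2303.16547, 2023.
\bibitem{PTT} V. N. Potapov, A. A. Taranenko and Yu. V. Tarannikov, ``An asymptotic lower bound on the number of bent functions,'' arXiv:2108.00232, 2021.
\bibitem{Rothaus} O. S. Rothaus, ``On `bent' functions,'' \emph{J. Combin. Theory Ser. A}, vol. 20, pp. 300--305, 1976.
\bibitem{WFW} J. Wang, F.-W. Fu and Y. Wei, ``Bent partitions, vectorial dual-bent functions and partial difference sets,'' arXiv:2301.00581, 2023.
\bibitem{WFWY} J. Wang, F.-W. Fu, Y. Wei and J. Yang, ``A further study of vectorial dual-bent functions,'' arXiv:2309.13395, 2023.
\bibitem{WWF} J. Wang, Y. Wei and F.-W. Fu, ``Further results on bent partitions,'' arXiv:2509.16911, 2025.
\bibitem{WWFLL} J. Wang, Y. Wei, F.-W. Fu, J. Li and F. Li, ``Characterizations and MacWilliams-like identities of weakly regular bent partitions,'' arXiv:2610.41779, 2026.
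\bibitem{Wu} Z. Wu, ``Bent and plateaued partitions: difference laws, depth spectra and extension,'' arXiv:2608.28133, 2026.
\end{thebibliography}

\end{document}
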